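# The Bonferroni correction in pooled inference for quantiles of individual treatment effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li (2024) obtain a confidence band for all quantiles of individual treatment effects by pooling two level-$\alpha$ prediction bands, one from each arm. Their coverage guarantee is $1-2\alpha$, and later refinements keep the factor of two. We determine the limiting worst-case coverage of the pooled band. If both arms use the same rank score statistic, it is $1-\alpha$, for arbitrary strata and potential outcomes, under only a Lindeberg-type condition on the scores. If the statistics differ through label switching, constant effects are least favorable under a further condition that cannot be dropped. In completely randomized experiments with regular scores, and in matched studies with hidden bias, discarding a bounded number of intervals gives coverage at least $1-\alpha$ in finite samples. For matched pairs, discarding one is necessary and sufficient. With suitable scores, the uncorrected band attains the local power envelope of all valid procedures.

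## 1. Introduction

### 1.1 Distributions of individual treatment effects

An average effect does not reveal how many units benefit from a treatment. That question concerns the distribution of individual effects, which even a randomized experiment only partially identifies (Heckman et al. 1997; Fan and Park 2010). Caughey et al. (2023) inverted rank tests to obtain finite-sample confidence bounds for its quantiles. Su and Li (2024) extended their method to stratified experiments and matched studies.

### 1.2 Pooling inference from the two arms

Chen and Li (2024) observed that these tests yield simultaneous prediction intervals for the effects within one arm. Their Theorem 2 pools the two arms and guarantees coverage $1-2\alpha$, much as Rigdon and Hudgens (2015) pool the attributable effects of Rosenbaum (2001). In practice each arm must therefore be tested at half the nominal level. As Chen and Li point out, the pooled band then need not improve on the band of Caughey et al.

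Recent work has improved the test used within each arm. Kim et al. (2026) combine several rank statistics. Du and Li (2026) reach the sharp identification bounds with the Kolmogorov–Smirnov statistic. Both papers pool with the same factor of two.

### 1.3 Our contributions

The union bound counts an error whenever either arm overstates its number of large effects. The pooled band fails only when the sum is overstated. We show that, asymptotically, either the two arms err together or their errors combine into a weighted average of two rank statistics. Such an average is no more variable than either statistic, which is also why Neyman's (1923) variance estimator is conservative. The main difficulty is to make this argument hold at all effect thresholds at once, for arbitrary scores and strata.

Theorem 1, our main result, identifies the limiting worst-case coverage, and Theorem 2 does the same for combined statistics. Theorems 3, 5 and 6 give finite-sample guarantees, and Theorem 4 establishes local optimality.

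Section 2 sets up notation. Section 3 treats randomized experiments, Section 4 treats matched studies, and Section 5 concludes. Proofs are in the supplementary material.

## 2. Framework and Notation

### 2.1 Potential outcomes and treatment assignment

There are $n$ units with fixed potential outcomes $Y_i(1),Y_i(0)$ and effects $\tau_i=Y_i(1)-Y_i(0)$. The sorted effects are $\tau_{(1)}\le\dots\le\tau_{(n)}$. We write $Z$ for the assignment vector and $Y$ for the observed outcomes.

In a stratified completely randomized experiment (SCRE), $n_{s\mathrm t}$ of the $n_s$ units in stratum $s$ are chosen uniformly for treatment, independently over $s=1,\dots,S$. The treated fraction is $\pi_s=n_{s\mathrm t}/n_s\in(0,1)$. A completely randomized experiment (CRE) has $S=1$.

Let $n(c)$ be the number of units with $\tau_i>c$. Let $n_{\mathrm t}(c)$ and $n_{\mathrm c}(c)$ be the corresponding numbers among treated and control units.

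### 2.2 Rank score statistics

For nondecreasing scores $\phi_s$, define
$$t^\phi(y)=\sum_s\sum_{i\in s}Z_i\,\phi_s\{\operatorname{rank}_i(y)\}.$$
Ranks are taken within strata, and ties are broken by a fixed order of the units. The law of $t^\phi(y)$ is the same for all fixed $y$. Let $\sigma>0$ be its standard deviation, and put
$$w^\phi_{sj}=\phi_s(j+1)-\phi_s(j),\qquad \Delta_s=\phi_s(n_s)-\phi_s(1),\qquad \varepsilon=\max_s\Delta_s/\sigma .$$
The condition $\varepsilon\to0$ says that no single unit dominates the statistic. Throughout, $0<\alpha<1/2$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 3. Completely and stratified randomized experiments

### 3.1 Review of Chen and Li's approach and its limitation

Take scores $\phi$ for the treated arm and $\psi$ for the control arm. Their exact level-$\alpha$ tests reject when $t^\phi\ge u$ and $t^\psi\ge v$, respectively.

Start from the adjusted outcomes $Y-cZ$. To *lower* a treated unit is to replace its adjusted outcome by $-\infty$. To *raise* a control is to replace its outcome by $+\infty$. Define

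- $L_{\mathrm t}(c)$, the least number of treated units that must be lowered to make $t^\phi<u$;
- $L_{\mathrm c}(c)$, the least number of controls that must be raised to make $t^\psi<v$.

Within a stratum it is best to lower the highest treated units and raise the lowest controls, and we always do so.

These two numbers count Chen and Li's prediction intervals that exclude $c$. Their pooled intervals therefore cover all the $\tau_{(k)}$ exactly when
$$n(c)\ge L(c):=L_{\mathrm t}(c)+L_{\mathrm c}(c)\quad\text{for all }c. \tag{1}$$
Let $R$ be the supremum, over all potential outcomes, of the probability that (1) fails. Their Theorem 2 states that $R\le2\alpha$.

Two choices of $\psi$ are natural. One is $\psi=\phi$. The other comes from switching treatment labels and outcome signs, and reversing the tie order. It gives the *reflected* scores $\psi_s(r)=-\phi_s(n_s+1-r)$. For Wilcoxon and normal scores the two choices agree up to a constant. For Stephenson scores they generally differ.

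The correction is costly. Halving $\alpha$ raises each critical value by about $(z_{\alpha/2}-z_\alpha)\sigma$, while moving one unit changes a statistic by at most $\varepsilon\sigma$. Wherever both corrected limits are positive, the correction thus reduces $L(c)$ by at least about $2(z_{\alpha/2}-z_\alpha)/\varepsilon$. For the Wilcoxon statistic in a balanced CRE, this is of order $\sqrt n$.

### 3.2 Worst-case coverage of the pooled band

Under constant effects, (1) fails with probability
$$\alpha_0=\mathbb P\{t^\phi(y)\ge u\ \text{ or }\ t^\psi(y)\ge v\}.$$
This number does not depend on $y$ and can be computed from the design. Clearly $R\ge\alpha_0$. To measure how much the scores change over extreme ranks, let
$$\omega(\theta)=\max_{s:\Delta_s>0}\ \Delta_s^{-1}\sum_{j:\ \min(j,n_s-j)<\theta n_s}w^\phi_{sj}.$$

**Theorem 1.** Consider any sequence of SCREs and scores with $\varepsilon\to0$, and let $\alpha$ stay in a compact subset of $(0,1/2)$.

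(a) If $\psi=\phi$, then $R-\alpha\to0$.

(b) If $\psi$ is the reflection of $\phi$ and $\lim_{\theta\downarrow0}\limsup\omega(\theta)=0$, then $R-\alpha_0\to0$.

Part (a) removes the factor of two. It places no restriction on the number or sizes of the strata, the treated fractions, the shape of the scores, or the potential outcomes. Since $L\ge\max(L_{\mathrm t},L_{\mathrm c})$, the pooled band improves on those of Caughey et al. (2023) and Su and Li (2024), on every data set and at the same asymptotic level.

The condition in (b) holds for Stephenson scores of fixed degree, and for all scores when the strata have bounded size. One may then adjust the level of each arm until $\alpha_0$ equals the nominal level, up to discreteness. The resulting band is asymptotically exact and never wider than the Bonferroni band. Some condition of this kind is needed.

**Proposition 1.** There is a sequence of CREs with reflected scores such that $\varepsilon\to0$ and $\alpha_0\to\alpha$, but $\liminf R>\alpha$.

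We next consider combined statistics of the kind proposed by Kim et al. (2026). Each arm now has a finite family of statistics and rejects when any member reaches its critical value. Define $L$ and $R$ for these tests as before, and let $\alpha_0$ be the probability that either arm rejects under constant effects.

**Theorem 2.** Consider CREs with $n\to\infty$ and $\pi\to\pi_\infty\in(0,1)$. Suppose that each arm uses a fixed number of statistics with bounded standardized critical values. Suppose also that each score sequence satisfies $\max_r|\phi(r)-f(r/n)|\to0$ for its own continuous, strictly increasing $f$ on $[0,1]$. Then $R-\alpha_0\to0$.

### 3.3 Finite-sample coverage

Replacing $L(c)$ by $L(c)-r$ amounts to using the $(k-r)$th pooled interval for $\tau_{(k)}$, which discards the $r$ narrowest intervals. Consider the statement
$$n(c)\ge L(c)-r\quad\text{for every $c$ with $L_{\mathrm t}(c)>0$ and $L_{\mathrm c}(c)>0$}. \tag{2}$$
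If $\psi=\phi$, the two limits are positive together, so the restriction on $c$ loses nothing.

**Theorem 3.** Consider a CRE with $\pi_0\le\pi\le1-\pi_0$, where $\pi_0>0$, and scores satisfying $\max_jw^\phi_j\le\Lambda\Delta/n$. Let $\psi$ be $\phi$ or its reflection. There is an integer $r$, depending only on $(\alpha,\pi_0,\Lambda)$, such that (2) has probability at least $1-\alpha$ for every $n$ and all potential outcomes.

The theorem covers Wilcoxon and Stephenson scores. It reduces the price of pooling from order $\sqrt n$ units to a constant. For reflected scores, it allows both arms to be tested at the full level $\alpha$ wherever both are informative.

### 3.4 Local power

Consider CREs with $\pi\to\pi_\infty\in(0,1)$. Let the units be independent draws in which $Y(0)$ is uniform on $[0,1]$ and $Y(1)$ has distribution function $y-h(y)/\sqrt n$. Here $h$ is Lipschitz and $h(0)=h(1)=0$.

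Fix $0<\mu<\max h$, and suppose that we wish to show $n(0)>\mu\sqrt n$. Let $q$ be the least concave majorant of $(h-\mu)_+$ on $[0,1]$. Put $f=-q'$, which is bounded and nondecreasing, and
$$d^2=\pi_\infty(1-\pi_\infty)\int_0^1f^2 .$$

**Theorem 4.** Let $\hat L$ be any lower confidence limit for $n(0)$ whose worst-case noncoverage over finite populations is at most $\alpha+o(1)$. Under the above alternatives,
$$\limsup\mathbb P(\hat L>\mu\sqrt n)\le\Phi(d-z_\alpha).$$
The uncorrected limit $L(0)$ with $\psi(r)=\phi(r)=f\{r/(n+1)\}$ attains this bound. Its Bonferroni version has limiting power $\Phi(d-z_{\alpha/2})$.

The optimal scores depend on $(h,\mu)$. At that alternative no valid method is more powerful, including those of Kim et al. (2026) and Du and Li (2026). Simultaneous coverage of all quantiles costs nothing there. Álvarez-Esteban et al. (2014) study the related problem of testing approximate stochastic order.

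## 4. Matched observational studies

Suppose that each of $S$ matched sets has $n_0$ units, exactly one of them treated. Assignments are independent across sets. Within a set, the treatment probabilities differ by a factor of at most $\Gamma\ge1$ (Rosenbaum 2002). As in Su and Li (2024), let $u$ and $v$ be the critical values that have level $\alpha$ under every such assignment mechanism.

**Theorem 5.** Let all sets use the same nonconstant scores $\phi$ and $\psi$, which need not be related. There is an integer $r$, depending only on $(\alpha,\Gamma,n_0,\phi,\psi)$, such that (2) has probability at least $1-\alpha$ for every $S$ and all potential outcomes.

For pairs we can find the best $r$.

**Theorem 6.** For matched pairs with the sign statistic, and for every $S$, $\Gamma\ge1$ and $\alpha<1/2$,
$$\mathbb P\{n(c)\ge L(c)-1\text{ for all }c\}\ge1-\alpha .$$
If $\alpha$ is an attained size of the sign test, the statement is false with $L(c)$ in place of $L(c)-1$.

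In the counterexample the excess noncoverage has order $S^{-1/2}$ when $\alpha$ stays away from zero. For $\Gamma=1$ this is the order of $\varepsilon$. Thus Theorem 1(a) cannot hold without an error term.

## 5. Conclusion and discussion

When both arms use the same rank score statistic, the factor of two in the pooling theorem is asymptotically unnecessary. In the settings of Theorems 3, 5 and 6, a bounded shift of the quantile index replaces it in finite samples.

Three limitations remain. Theorem 1 gives no rate. The constants $r$ in Theorems 3 and 5 are not explicit, and we do not know whether one $r$ serves all designs and scores. Finally, our coverage theorems do not apply to the Kolmogorov–Smirnov statistic.

# Supplementary Material

## A1. Preliminaries

When working within one stratum we drop the subscript $s$. The symbol $B$ denotes constants that may change from line to line.

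*Counts.* Let $C^y(j)$ be the number of controls among the $j$ lowest units in $y$. Set $C^y(j)=0$ for $j\le0$ and $C^y(j)=n_{\mathrm c}$ for $j\ge n$. Write $C^y(i,j]$ and $N^y(i,j]$ for the numbers of control and treated units with ranks in $(i,j]$. The superscripts $0$ and $1$ refer to the orders of $Y(0)$ and $Y(1)$, which we call order 0 and order 1. Summation by parts gives
$$t^\phi(y)=\text{constant}+\sum_{s,j}w^\phi_{sj}\,C^y_s(j).$$
Put $T_0=t^\phi\{Y(0)\}$ and $T_1=t^\psi\{Y(1)\}$. Except in Section A6, we center all statistics at their null means.

*Symmetry.* Switching labels, signs and the tie order preserves every $\tau_i$. It exchanges the two arms, the orders 0 and 1, the fractions $\pi$ and $1-\pi$, and the indices $j$ and $n-j$. Each statement about lowering therefore has a mirror image about raising.

*Variances.* Let $\rho=n_{\mathrm t}n_{\mathrm c}/\{n(n-1)\}$, the probability that one given unit is treated and another is a control. Then
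$$\pi(1-\pi)\le\rho\le\min(\pi,1-\pi)\le2\pi(1-\pi),\qquad \operatorname{Var}\Big(\sum Z_ix_i\Big)=\rho\sum(x_i-\bar x)^2 .$$
Suppose $\sigma=1$. If the $X_{sj}$ are independent across strata, Cauchy–Schwarz gives
$$\operatorname{Var}\Big(\sum w_{sj}X_{sj}\Big)\le\varepsilon\sum w_{sj}\operatorname{Var}X_{sj}. \tag{A1}$$
In particular, if $r_{sj}$ of the $j$ lowest units in $y$ are not among the $j$ lowest in $y'$, then
$$\operatorname{Var}\{t(y)-t(y')\}\le2\varepsilon\sum\rho_sw_{sj}r_{sj}. \tag{A2}$$

*Normal approximation.* Let $X=\sum Z_ix_i$, where the $x_i$ have range at most $b$ in each stratum. For one stratum, Bolthausen (1984) bounds the Kolmogorov distance between the standardized $X$ and $N(0,1)$ by $Bb/\operatorname{sd}(X)$. Hoeffding (1963, Theorem 4) shows that expectations of convex functions of a sample sum are no larger without replacement than with replacement.

It follows that, for any number of strata, $X$ is asymptotically normal if $b/\operatorname{sd}(X)\to0$. To see this, take $\operatorname{sd}(X)=1$. At most $b^{-1/2}$ strata have standard deviation $\sigma_s\ge b^{1/4}$. Replacing their sums by normal variables costs $O(b^{1/4})$ in Kolmogorov distance. The centered sum in any other stratum has fourth moment at most $B(\sigma_s^4+b^2\sigma_s^2)$, by Hoeffding's comparison applied to the smaller arm. Lyapunov's theorem then applies. Tian et al. (2025) give sharper bounds.

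Let $K(c)=\{i:\tau_i>c\}$, and let $H_s(c)$ be the number of its treated units in stratum $s$.

**Lemma A1.** Suppose that $y_i\le Y_i(0)$ for all $i$, and $y_i\ge Y_i(1)-c$ for $i\notin K(c)$. After lowering $H(c)+\delta\ge0$ treated units in a stratum, the number of controls among the $j$ lowest units is at most
$$\max\{j-n_{\mathrm t},\ C^y(j-\delta)\}.$$

*Proof.* Suppose the $x$th lowest control in $y$ has $\ell$ treated units below it. Then the $x$th lowest control in $Y-cZ$ has at least $\ell-H(c)$ treated units below it. After the lowering it has at least $\min(n_{\mathrm t},\ell+\delta)$. If its rank is now at most $j$, then $x\le j-n_{\mathrm t}$ or $x+\ell\le j-\delta$. ∎

We may take $y=Y(0)$, or $Y(0)$ with any subset of $K(c)$ moved to the bottom. With $\delta=0$, the lemma and its mirror image show that (1) can fail only if $T_0\ge u$ or $T_1\ge v$. This is Chen and Li's argument.

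## A2. Proof of Theorem 1

Scale the scores so that $\sigma=1$. For a set $K$ with $m_s$ units in stratum $s$, define
$$V(K)=\sum_{s,j}\rho_sw_{sj}\min(m_s,j,n_s-j).$$
This is unchanged when the scores are reflected. Let $K^*$ be a nonempty set of units with the largest effects, and let $c^*$ be the smallest effect in it. We treat thresholds above and below $c^*$ separately.

### A2.1 High thresholds

**Lemma A2.** Suppose that $\varepsilon\to0$, $\varepsilon V(K^*)\to0$, and
$$\liminf\operatorname{Var}[t^\phi\{Y(0)\}-t^\phi\{Y(1)\}]>0.$$
Lower $H_s(c)$ units in each stratum. The maximum over $c\ge c^*$ of the resulting statistic tends to $-\infty$ in probability.

*Proof.* Write $V=V(K^*)$. Call an index $j$ *outer* if $\min(j,n-j)\le m$, and *inner* otherwise. At an outer index, the count after lowering is at most $C^0(j)$ by Lemma A1. At an inner index, monotonicity bounds it by the count $C^*(j)$ for $Y-c^*Z$. Neither bound depends on $c$.

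Fix an inner $j$. Let $A_0$ and $A_1$ be the sets of units whose values $Y_i(0)$ and $Y_i(1)-c^*$, respectively, are at most the $j$th lowest adjusted outcome, with ties broken as usual. They are initial segments of orders 0 and 1, of sizes $i_0$ and $i_1$, and
$$A_0\setminus K^*\subset A_1,\qquad C^*(j)=C^0(i_0)=j-N^1(0,i_1].$$
Let $H$ and $H'$ count the treated and control units of $K^*$ in the stratum. The last display gives $i_0\le j+H$ and $i_1\ge j-H'$. Therefore
$$P_j:=\{C^*(j)-C^0(j)\}_++\{C^*(j)-C^1(j)\}_+\le\min\{H,C^0(j,j+m]\}+\min\{H',N^1(j-m,j]\},$$
and $\mathbb EP_j\le4\rho m$.

We next bound from below
$$D_j:=\{C^0(j)-C^*(j)\}_++\{C^1(j)-C^*(j)\}_+ .$$
Let $r$ be the number of units among the $j$ lowest in order 0 but not in order 1. Each of them is outside $A_0$, or in $K^*$, or in $A_1$ with rank above $j$. Hence
$$r\le(j-i_0)_++m+(i_1-j)_+ .$$
We construct $\ell\ge(r-3m)/2$ fixed pairs $(p_i,q_i)$, with distinct $p_i$, distinct $q_i$ and $p_i\ne q_i$, such that
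$$D_j\ge Q_j:=\sum_{i=1}^\ell(1-Z_{p_i})Z_{q_i}.$$

- If $r\ge m+3$, take $\ell=\lceil(r-m)/2\rceil\ge2$. Either $i_0\le j-\ell$ or $i_1\ge j+\ell$, so $D_j\ge\min\{C^0(j-\ell,j],N^1(j,j+\ell]\}$. Pair the units of these two windows so that no unit is paired with itself.
- If $m=0$ and $r\in\{1,2\}$, take $\ell=1$. Let $p_1$ have rank $j$ in order 0. Let $q_1$ be among the $j$ lowest in order 1 but not in order 0. If $q_1$ is treated, then $i_0<j$. Otherwise $q_1$ and the $j$ lowest units of order 0 would all be among the $j$ lowest observed. So $D_j\ge Q_j$.
- In the remaining cases $r\le3m$, and we take $\ell=0$.

We have $\mathbb EQ_j=\rho\ell$. Two terms of $Q_j$ that share a unit cannot both equal one. Two disjoint terms have covariance
$$\rho\,\frac{(n_{\mathrm t}-1)(n_{\mathrm c}-1)}{(n-2)(n-3)}-\rho^2\le\frac{20\rho^2}n .$$
As $\ell\le n/2$ and $\rho\le1/2$, it follows that $\operatorname{Var}Q_j\le6\rho\ell$.

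By (A2) and the variance assumption, $\sum\rho wr\ge1/(B\varepsilon)$. The outer indices contribute at most $V=o(1/\varepsilon)$ to this sum. Thus $\sum_{\rm inner}wQ$ has mean at least $1/(B\varepsilon)$. By (A1), its ratio to its mean tends to one in probability. Also $\sum_{\rm inner}wP=O_P(V)=o_P(1/\varepsilon)$.

Finally, $2C^*(j)\le C^0(j)+C^1(j)+P_j-Q_j$. By (A1), the centered outer sums of $wC^0$ and $wC^1$ have variance at most $\varepsilon V\to0$. The statistic after lowering is therefore at most
$$\tfrac12\big[t^\phi\{Y(0)\}+t^\phi\{Y(1)\}\big]+o_P(1)+\tfrac12\sum_{\rm inner}w(P-Q),$$
which tends to $-\infty$ in probability. ∎

### A2.2 Low thresholds

We first need the moments of a window of random length.

**Lemma A3.** In one stratum, take a block of $k\le n/2$ units. Here $k$ is independent of $Z$, has mean $x$, and takes at most two adjacent values, whose blocks are nested. Let $\delta$ be the number of treated units in the block. Fix a list of $\ell\ge1$ units outside the larger block, and let $X$ count the controls among its first $\min(\delta,\ell)$ entries. Then
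$$\rho x\Big\{1-\frac{\rho x}{(1-\pi)\ell}\Big\}\le\mathbb EX\le\min\{\rho x,(1-\pi)\ell\},\qquad \operatorname{Var}X\le6\rho x .$$

*Proof.* Conditioning on each listed unit being a control gives $\mathbb EX=(1-\pi)\mathbb E\min(\tilde\delta,\ell)$. Here $\tilde\delta$ counts the treated units in $k$ draws from $n-1$ units, $n_{\mathrm t}$ of them treated. We have $\mathbb E\tilde\delta=\rho x/(1-\pi)$. Since $\operatorname{Var}k\le x$, we also have $\mathbb E\tilde\delta(\tilde\delta-1)\le(\mathbb E\tilde\delta)^2$. The bounds on the mean follow from $\min(a,\ell)\ge a-a(a-1)/\ell$ for integers $a\ge0$.

Given $(k,\delta)$, $X$ is hypergeometric, so its variance is at most its mean $\min(\delta,\ell)(n_{\mathrm c}-k+\delta)/(n-k)$. This mean is 2-Lipschitz in $\delta$, and $\operatorname{Var}(\delta\mid k)\le\rho k$. Moreover, $\mathbb E(X\mid k)$ is $\rho$-Lipschitz in $k$. The three parts of the variance are thus at most $\rho x$, $4\rho x$ and $\rho x$. ∎

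Now let $K\subset K^*$, with $m_s$ units in stratum $s$. Define
$$g^+_{sj}=\min\{\theta\rho_sm_s,\ j,\ \rho_s(n_s-j)\},\qquad g^-_{sj}=\min\{\theta\rho_sm_s,\ n_s-j,\ \rho_sj\},$$
$$G^\phi_\pm(\theta)=\sum_{s,j}w^\phi_{sj}g^\pm_{sj},\qquad M(\theta)=\theta\sum_s\pi_s(1-\pi_s)m_s .$$
The functions $G^\phi_\pm$ are continuous, increasing and concave, and vanish at zero. They are at least $\theta V(K)$ for $\theta\le1$.

**Lemma A4.** Suppose that $\varepsilon\to0$, $\varepsilon V(K)\to0$ and $\theta\to0$. Suppose that $\pi_s\to\lambda$ uniformly over the strata that meet $K$. In each part below there are random integers $\delta_s\ge0$ with $\sum_s\delta_s=\{1+o_P(1)\}M(\theta)$. Neither they nor the error terms depend on $c<c^*$.

(i) If $G^\phi_+(\theta)$ is bounded away from $0$ and $\infty$, then lowering $H_s(c)+\delta_s$ units in each stratum leaves
$$t^\phi\le T_0-(1-\lambda)G^\phi_+(\theta)+o_P(1).$$

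(ii) If $\lambda>0$ and $G^\phi_-(\theta)$ is bounded away from $0$ and $\infty$, then $\delta_s\le H_s(c)$, and lowering $H_s(c)-\delta_s$ units in each stratum leaves
$$t^\phi\le T_0+(1-\lambda)G^\phi_-(\theta)+o_P(1).$$

*Proof.* Let $y$ be $Y(0)$ with $K$ moved to the bottom. Lemma A1 applies to $y$ for all $c<c^*$, and $t^\phi(y)=T_0+o_P(1)$ by (A2).

Independently across strata, round $\theta(1-\pi)m$ at random to an adjacent integer $k$ with the same mean. This randomization is used only in the proof. For small $\theta$ we have $k\le\min(m,n/2)$. Let $\delta$ count the treated units among the $k$ highest in $y$ for part (i), and among the $k$ lowest for part (ii).

Then $\sum_s\delta_s$ has mean $M(\theta)$ and variance at most $2M(\theta)$. Since $M(\theta)\ge G^\phi_\pm(\theta)/(2\varepsilon)$ tends to infinity, the claim about $\sum_s\delta_s$ follows.

(i) By Lemma A1, the count at $j$ falls below $C^y(j)$ by at least $\min\{N^y(j,n],C^y(j-\delta,j]\}$. We distinguish two cases.

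If $j>\sqrt\theta\rho m$, let $\delta'$ count the treated units among the $\min(k,n-j)$ highest. The fall is at least $X_j=C^y(j-\delta',j]$. Lemma A3 applies with $\ell=j$ and $x=\min\{\theta(1-\pi)m,n-j\}$. Here $(1-\pi)g^+_j\le\rho x\le g^+_j$, so
$$\mathbb EX_j\ge(1-\sqrt\theta)(1-\pi)g_j^+,\qquad\operatorname{Var}X_j\le6g^+_j .$$

If $j\le\sqrt\theta\rho m$, let $H$ count the treated units of $K$. When $H\ge j$, the count after lowering is zero. So the fall is at least $X_j-g_j^+1\{H<j\}$, where $X_j=g_j^+C^y(j)/j$. This $X_j$ obeys the same moment bounds. Since $1\le j\le\sqrt\theta\pi m$, Chebyshev's inequality gives $\mathbb P(H<j)\le4/(\pi m)\le4\sqrt\theta$.

Sum with the weights $w_{sj}$. Apply (A1) to the $X_j$, and Markov's inequality to the indicators. This proves (i).

(ii) The $k$ lowest units belong to $K$, so $\delta\le H(c)$. By Lemma A1, the count at $j$ exceeds $C^y(j)$ by at most $C^y(j,j+\delta]$.

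If $j\ge\theta m$, then $j\ge k$ and $g_j^-=\min(\theta\rho m,n-j)$. Take $X_j=C^y(j,j+\delta]$ when $\theta\rho m\le n-j$, and $X_j=C^y(j,n]$ otherwise. In both cases $X_j$ bounds the excess. By Lemma A3 in the first case, and directly in the second,
$$\mathbb EX_j\le(1-\pi)g_j^-,\qquad\operatorname{Var}X_j\le6g_j^- .$$

If $j<\theta m$, then for small $\theta$ we have $k\le m/2$, $j\le\pi m/4$ and $g_j^-=\rho j$. Let $H''$ count the treated units among the other $m-k$ units of $K$. At least $H''$ units are lowered, so the excess is at most $j\,1\{H''<j\}$. Chebyshev's inequality gives
$$\mathbb P(H''<j)\le\frac{16(1-\pi)}{\pi m}\le\frac{16\rho\theta}{\pi^2}.$$
As $\lambda>0$, this bound on the excess has mean $O(\theta)g_j^-$. Summing as before proves (ii). ∎

### A2.3 Completion of the proof

Fix any sequence of potential outcomes. It suffices to bound the noncoverage by $\alpha_0+o(1)$, because $R\ge\alpha_0$, and $\alpha_0=\alpha+o(1)$ in part (a). We may pass to subsequences. Assume that $\alpha$ converges, so that $u$ and $v$ tend to a common $z>0$. Assume also that $\operatorname{Var}[t^\chi\{Y(0)\}-t^\chi\{Y(1)\}]$ converges for $\chi=\phi,\psi$.

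Suppose that one of these two limits is zero. Noncoverage implies $T_0\ge u$ or $T_1\ge v$. By asymptotic normality, we can evaluate both statistics at the same vector of potential outcomes at a cost of $o(1)$. The noncoverage is then at most $\alpha_0+o(1)$.

Suppose from now on that both limits are positive. We bound the noncoverage by $\alpha+o(1)$, which suffices since $\alpha_0\ge\alpha-o(1)$.

*Choice of the sets.* Put $\kappa=\varepsilon^{-1/2}$. Adding a unit to a set raises $V$ by at most $\varepsilon$. By (A1), the set of all units has $V\ge1/\varepsilon$. We can therefore choose $K^*$ with $\kappa\le V(K^*)\le\kappa+\varepsilon$. By Lemma A2 and its mirror image, with probability tending to one, $L(c)\le n(c)$ for all $c\ge c^*$.

Divide $[0,1]$ into $\lceil\sqrt\kappa\rceil$ equal intervals, and group the strata by the interval containing $\pi_s$. Let $K$ be the part of $K^*$ in the group that contributes most to $V(K^*)$. Then $V(K)\to\infty$ and $\varepsilon V(K)\to0$. Along a subsequence, $\pi_s\to\lambda\in[0,1]$ uniformly in that group.

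*Transferring moves between the arms.* Fix $x\in\mathbb R$ and $\eta>0$. We claim that, with probability tending to one, for every $c<c^*$ we can lower and raise at most $n(c)$ units in total so that
$$t^\phi\le T_0-(1-\lambda)x+\eta\qquad\text{and}\qquad t^\psi\le T_1+\lambda x+\eta. \tag{A3}$$
Here $t^\phi$ is computed after the lowering alone, and $t^\psi$ after the raising alone.

If $x=0$, or if $x>0$ and $\lambda=1$, the claim follows from Lemma A1 with $\delta=0$ and its mirror image.

Let $x>0$ and $\lambda<1$. Choose $\theta$ with $G^\phi_+(\theta)=x$. Then $\theta\le x/V(K)\to0$. We have $G^\psi_+(\theta)\to x$. In part (a) this is trivial. In part (b), both $G^\phi_+(\theta)$ and $G^\psi_+(\theta)$ lie between $1-\omega(\theta)$ and $1$ times $\theta\sum_s\rho_sm_s\Delta_s$.

Apply Lemma A4(i) to the treated arm with $\theta$. Apply the mirror image of Lemma A4(ii) to the control arm with $\theta'=\{1+\eta/(2x)\}\theta$. By concavity, the latter gives
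$$t^\psi\le T_1+\lambda G^\psi_+(\theta')+o_P(1)\le T_1+\lambda x+\eta/2+o_P(1).$$
We lower $\{1+o_P(1)\}M(\theta)$ more units than $n_{\mathrm t}(c)$, and raise $\{1+o_P(1)\}M(\theta')$ fewer units than $n_{\mathrm c}(c)$. Since $\theta'/\theta>1$ is fixed, the total is at most $n(c)$ with probability tending to one. This proves (A3) for $x>0$. The case $x<0$ is its mirror image.

*Conclusion.* Apply (A3) on a finite grid of mesh $\eta$ in $[-A,A]$. If $|T_0-T_1|\le A$, choose a grid point $x$ within $\eta$ of $T_0-T_1$. Both bounds in (A3) are then at most $W+2\eta$, where
$$W=\lambda T_0+(1-\lambda)T_1 .$$
If $W+2\eta<\min(u,v)$, it follows that $L(c)\le n(c)$ for all $c<c^*$.

The statistic $W$ is centered and linear in $Z$. Its variance is at most one, and its coefficients have range at most $\varepsilon$ in each stratum. Each subsequential limit of $W$ is thus a centered normal law with variance in $[0,1]$. For $3\eta<z$, the limiting noncoverage is at most
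$$1-\Phi(z-3\eta)+4/A^2 .$$
Let $A\to\infty$ and $\eta\to0$. ∎

## A3. Proofs of Proposition 1 and Theorem 2

**Proof of Proposition 1.** Let $k\to\infty$ through multiples of four. Take $n=k^9$, $n_{\mathrm t}=k^8$, $\ell=k^3$, and
$$\phi(r)=1\{r>n/2\}+k^2\,1\{r>n-\ell\}.$$
Up to a constant, $\psi(r)=1\{r>n/2\}-k^2\,1\{r\le\ell\}$. Call the two summands the median part and the end part. We have $\sigma\sim k^4/2$ and $\varepsilon\to0$. Before centering, the end parts have null means $\pm k^4\sim\pm2\sigma$ and standard deviation $O(k^3)$. Hence $\alpha_0\to\alpha$.

Give $n/4$ units the outcomes $Y(0)=-1$ and $Y(1)=2$. Give the other units distinct outcomes in $(0,1)$ and no effect. Then $n(0)=n/4$. Write $H=n_{\mathrm t}(0)$ and $H'=n_{\mathrm c}(0)$.

Lowering $H$ units makes the median part equal to its value in order 0. Raising $H'$ units makes it equal to its value in order 1. Let $U_0$ and $U_1$ be these two values, standardized. The lower halves of the two orders share $n/4$ units, so $U_0$ and $U_1$ are asymptotically independent standard normal variables. Each further move changes a median part by at most one.

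Fix $\eta>0$. The following statements hold apart from events of vanishing probability.

First suppose $U_1>z_\alpha+\eta$, and put $\delta=\lfloor k^{5/2}\rfloor$. Lowering $H-\delta$ units leaves $\delta$ treated units at the top. They contribute $k^2\delta\gg\sigma$, so the treated arm still rejects. After raising $H'+\delta$ units, the $\ell$ lowest are among the first $\ell+\delta$ unaffected units. The end part is then at least its null mean minus $k^2\pi\delta+O_P(k^3)=o_P(\sigma)$. So the control arm also rejects, and $L(0)>n(0)$.

Next suppose $U_0>z_\alpha+2+\eta$ and $U_1>z_\alpha-2+\eta$. After lowering $H+\ell$ units, the end part is at most $k^4$ below its null mean, so the treated arm rejects. After raising $H'-\ell$ units, the $\ell$ lowest are all controls. The end part is then $k^4$ above its null mean, so the control arm rejects. Again $L(0)>n(0)$.

Letting $\eta\to0$ gives
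$$\liminf R\ge\alpha+\{1-\Phi(z_\alpha+2)\}\{\Phi(z_\alpha)-\Phi(z_\alpha-2)\}>\alpha .\qquad∎$$

**Proof of Theorem 2.** Pass to a subsequence along which, for each standardized statistic, $\operatorname{Var}[t\{Y(0)\}-t\{Y(1)\}]$ converges. Each statistic has $\varepsilon\asymp n^{-1/2}$. Let $K^*$ contain the $\lceil\zeta n\rceil$ units with the largest effects, where $\zeta\to0$ slowly. Then $\varepsilon V(K^*)\to0$.

Consider a treated-arm statistic with a positive limiting variance, after lowering $n_{\mathrm t}(c)$ units. By Lemma A2, it tends to $-\infty$ uniformly over $c\ge c^*$.

For $c<c^*$, at least $2J$ units are lowered with probability tending to one, where $J=\lfloor\pi\zeta n/4\rfloor$. The counts at $j\le2J$ are then zero. By Lemma A1, the unstandardized statistic is at most
$$T_0-\{\phi(2J)-\phi(J)\}C^0(J).$$
For fixed $\zeta$ the subtracted term has order $n$, since $f$ is strictly increasing. So it dominates $\sqrt n$ if $\zeta\to0$ slowly enough. The control arm is the mirror image.

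Thus, up to probability $o(1)$, (1) can fail only if a statistic with limiting variance zero rejects at $Y(0)$ or $Y(1)$. Evaluating all such statistics at $Y(0)$ changes the probability by $o(1)$. Hence $R\le\alpha_0+o(1)$. ∎

## A4. Proof of Theorem 3

Scale the scores so that $\Delta=1$. Constants depend only on $(\alpha,\pi_0,\Lambda)$. It suffices to treat large $n$, since (2) is trivial when $r\ge n$.

The bound on the increments gives $\sigma^2\asymp n$. Bolthausen's bound gives $u,v\ge z_\alpha\sigma-B$. For integers $\delta$, define
$$U(\delta)=T_0+\sum_jw_j\big[\max\{j-n_{\mathrm t},C^0(j-\delta)\}-C^0(j)\big],$$
which is nonincreasing in $\delta$.

If $L_{\mathrm t}(c)>0$ and $U(\delta)<u$, then $L_{\mathrm t}(c)\le n_{\mathrm t}(c)+\delta$. This is Lemma A1 when $n_{\mathrm t}(c)+\delta\ge0$. The opposite case cannot occur, because the observed statistic would then be at most $U\{-n_{\mathrm t}(c)\}\le U(\delta)<u$. Let $U'$ be the mirror image of $U$ for the control arm.

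Put $D=T_0-T_1$, $\nu=\operatorname{sd}(D)\le2\sigma$, and $b=B_1(\nu+1)\log n$ for a large constant $B_1$. Bernstein's and Hoeffding's inequalities hold without replacement, by Hoeffding's comparison. They show that the following hold together with probability $1-O(1/n)$.

1. $|D|\le b-1$.
2. The $\lceil4b/\pi_0\rceil$ highest units in order 0 include at least $2b$ treated units.
3. For all $|\delta|\le2b$, the sum $\sum_jw_j\{C^0(j-\delta)-C^0(j)\}$ is within $Bb\sqrt{\log n/n}$ of its mean.

For the third statement, note that the sum is linear in $Z$ with coefficients at most $\Lambda|\delta|/n$. Its mean is at most $-(1-\pi)\delta+\Lambda\delta^2/n$.

For $|\delta|\le2b$, the maximum in the definition of $U$ exceeds $C^0(j-\delta)$ by at most $\{\delta-N^0(j-\delta,n]\}_+\le2b$. By the second statement, this excess vanishes except for $O(b)$ values of $j$. Hence, with probability $1-O(1/n)$, for all $|\delta|\le2b$,
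$$U(\delta)\le T_0-(1-\pi)\delta+e,\qquad U'(\delta)\le T_1-\pi\delta+e,$$
where $e=B\{b^2/n+b\sqrt{\log n/n}\}$.

Let $\delta_0$ be an integer nearest to $D$, and let $r$ be an even constant. Both $U(\delta_0+r/2)$ and $U'(-\delta_0+r/2)$ are at most $W+e+1-\pi_0r/2$, where $W=\pi T_0+(1-\pi)T_1$. Up to probability $O(1/n)$, failure of (2) therefore implies
$$W\ge z_\alpha\sigma-e-B+\pi_0r/2. \tag{A4}$$

If $\operatorname{sd}(W)\le z_\alpha\sqrt\alpha\,\sigma/4$, then (A4) has probability at most $\alpha/4$ for large $n$. This follows from Chebyshev's inequality, since $e=O(\log^2n)$.

Otherwise, use $\operatorname{Var}W=\sigma^2-\pi(1-\pi)\nu^2$. It gives $\sigma-\operatorname{sd}(W)\ge\nu^2/(B\sqrt n)$. Comparing with the definition of $e$ shows that, for large $n$ and uniformly in $\nu$,
$$e\le z_\alpha\{\sigma-\operatorname{sd}(W)\}+1 .$$
By Bolthausen's bound, (A4) has probability at most
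$$1-\Phi\Big(z_\alpha+\frac{\pi_0r/2-B}{\operatorname{sd}(W)}\Big)+\frac B{\sqrt n}.$$
For a sufficiently large constant $r$, this is at most $\alpha-n^{-1/2}$ for all large $n$. The margin absorbs the $O(1/n)$ term. ∎

## A5. Proof of Theorem 4

Write $\pi$ for $\pi_\infty$.

*Upper bound.* We construct a least favorable null model. Fix $\beta>1$, and give $Y(0)$ and $Y(1)$ the distribution functions
$$F_0(y)=y-\frac{\pi\beta q(y)}{\sqrt n},\qquad F_1(y)=y-\frac{h(y)-(1-\pi)\beta q(y)}{\sqrt n}.$$
We have $h-q\le\mu$, and $q>0$ on $(0,1)$. Therefore $a:=\sup(F_0-F_1)=\mu'/\sqrt n$ for a constant $\mu'<\mu$.

With $U$ uniform, use the cyclic coupling $Y(0)=F_0^{-1}(U)$ and $Y(1)=F_1^{-1}\{(U-a)\bmod1\}$. Then $\tau\le0$ whenever $U>a$. So $n(0)\le\mu\sqrt n$ with probability tending to one. The event $\hat L>\mu\sqrt n$ thus has null probability at most $\alpha+o(1)$.

All densities are $1+O(n^{-1/2})$ uniformly. The log likelihood ratio of the observed data between the two models is therefore asymptotically normal, with variance
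$$\beta^2\{(1-\pi)\pi^2+\pi(1-\pi)^2\}\int f^2=\beta^2d^2 .$$
The Neyman–Pearson lemma bounds the limiting power by $\Phi(\beta d-z_\alpha)$. Let $\beta\downarrow1$.

*Attainment.* Theorem 1(a) shows that $L(0)$ is asymptotically valid. Put $\Delta=f(1-)-f(0+)$. On $(0,1)$, the measure $df$ is carried by the set where $q=h-\mu$. Integration by parts gives
$$\int h\,df=\mu\Delta+\int f^2 .$$
By the asymptotic normality of linear rank statistics under contiguous alternatives (Hájek and Šidák 1967, Chapter VI), $t^\phi(Y)/\sqrt n$ converges to a normal law with mean $\pi(1-\pi)\int h\,df=\pi(1-\pi)\mu\Delta+d^2$ and variance $d^2$. Also $u/\sqrt n\to z_\alpha d$.

Lowering $a_1=\lceil\pi\mu\sqrt n\rceil$ units reduces the statistic by at most $\sum_jw_jC^Y(j-a_1,j]$. When $h=0$, this sum has mean at most $(1-\pi)a_1\Delta$ and variance at most $a_1\Delta^2$. By contiguity, under the alternative it is at most $\pi(1-\pi)\mu\Delta\sqrt n+o_P(\sqrt n)$. The same bound holds for raising $\lceil(1-\pi)\mu\sqrt n\rceil$ controls.

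Both arms therefore still reject with probability at least $\Phi(d-z_\alpha)-o(1)$, and then $L(0)>\mu\sqrt n$. Applying both halves of the proof at level $\alpha/2$ gives the last assertion. ∎

## A6. Proofs of Theorems 5 and 6

**Proof of Theorem 5.** As before, it suffices to treat large $S$. Let $\Delta$ be the range of $\phi$, and let $w=\psi(j+1)-\psi(j)$ be the largest increment of $\psi$.

In each set and in either order, the treated unit has any given rank with probability at least $1/(n_0\Gamma)$. So $\sigma_0=\operatorname{sd}(T_0)$ and $\sigma_1=\operatorname{sd}(T_1)$ have order $\sqrt S$. Since $\mathbb P(T_0\ge u)\le\alpha$ and $\mathbb P(T_1\ge v)\le\alpha$, the Berry–Esseen theorem gives
$$u\ge\mathbb ET_0+z_\alpha\sigma_0-B,\qquad v\ge\mathbb ET_1+z_\alpha\sigma_1-B .$$

Lowering the $n_{\mathrm t}(c)$ treated units of $K(c)$ leaves a statistic at most $T_0$. If $T_0<u$, undoing one such move increases this bound by at most $\Delta$. If $T_0\ge u$, one more move reduces the bound by $\Delta$ in any set whose treated unit is highest in order 0. By Hoeffding's inequality, there are more than $(T_0-u)/\Delta+1$ such sets, except with probability $O(e^{-S/B})$. Off that event,
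$$L_{\mathrm t}(c)-n_{\mathrm t}(c)\le(T_0-u)/\Delta+1\quad\text{whenever }L_{\mathrm t}(c)>0.$$

For the control arm, each move changes the rank of the treated unit by at most one. Using the sets in which that unit has rank $j+1$ in order 1, we obtain in the same way
$$L_{\mathrm c}(c)-n_{\mathrm c}(c)\le(T_1-v)/w+1\quad\text{whenever }L_{\mathrm c}(c)>0.$$

Put $W=(T_0-\mathbb ET_0)/\Delta+(T_1-\mathbb ET_1)/w$ and $\bar\sigma=\sigma_0/\Delta+\sigma_1/w$. Up to the exceptional events, failure of (2) implies $W\ge z_\alpha\bar\sigma+r-B$. Here $W$ is a sum of independent bounded terms, and $\operatorname{sd}(W)\le\bar\sigma$.

If $\operatorname{sd}(W)\le z_\alpha\sqrt\alpha\,\bar\sigma/4$, Chebyshev's inequality bounds the probability by $\alpha/4$. Otherwise the Berry–Esseen theorem bounds it by $\alpha-S^{-1/2}$, for a sufficiently large constant $r$ and all large $S$. ∎

**Proof of Theorem 6.** Put $p=\Gamma/(1+\Gamma)$ and $b(N,k)=\mathbb P\{\operatorname{Bin}(N,p)\ge k\}$. The critical value $u$ is the least integer with $b(S,u)\le\alpha$. Since $\alpha<1/2\le p$, we have $2u\ge S+1$.

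Let $T(c)$ count the pairs whose treated unit ranks higher in $Y-cZ$. Then
$$L_{\mathrm t}(c)=L_{\mathrm c}(c)=\{T(c)-u+1\}_+,\qquad T(c)\le T_0+n_{\mathrm t}(c),\qquad T(c)\le T_1+n_{\mathrm c}(c).$$
So $L(c)-1>n(c)$ for some $c$ implies $T_0+T_1\ge2u$.

A pair that is ordered differently by $Y(0)$ and $Y(1)$ contributes exactly one to $T_0+T_1$. Any other pair contributes twice a Bernoulli variable with mean at most $p$. If there are $2e$ or $2e+1$ pairs of the first kind, then
$$\mathbb P(T_0+T_1\ge2u)\le b(S-2e,u-e).$$
For $2\le N$ and $(N+1)/2\le k\le N$, conditioning on two trials gives
$$b(N,k)-b(N-2,k-1)=p^{k-1}(1-p)^{N-k}\Big\{p\binom{N-2}{k-2}-(1-p)\binom{N-2}{k-1}\Big\}\ge0 .$$
For $k>N$ both terms on the left vanish. The step $(N,k)\mapsto(N-2,k-1)$ preserves $2k-N$. Hence $b(S-2e,u-e)\le b(S,u)\le\alpha$.

For the converse, let $\alpha=b(S,u)$. Give one unit the outcomes $Y(0)=-1$ and $Y(1)=1$, and give its partner the outcome $0$ under both treatments. Let all other units have no effect, and let the higher unit in each other pair be treated with probability $p$. Then $n(0)=1$, while $L(0)\ge2$ with probability
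$$b(S-1,u-1)=\alpha+(1-p)\,\mathbb P\{\operatorname{Bin}(S-1,p)=u-1\}>\alpha .\qquad∎$$
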